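\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=30mm,bottom=30mm,left=27mm,right=27mm]{geometry}

\newcommand{\RS}{\operatorname{RS}}
\newcommand{\ZZ}{\mathbb{Z}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{question}[proposition]{Question}

\title{Beyond the Behrend bound in the generalized Ruzsa--Szemerédi problem for cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gowers and Janzer constructed, for all $r<s$, graphs with $n$ vertices and $n^re^{-O(\sqrt{\log n})}$ copies of $K_s$, no two of which share a $K_r$. We improve this to $n^re^{-O((\log\log n)^2)}$ whenever $s>3r/2$. This range cannot be enlarged without progress on the original $(6,3)$-problem: a bound of the form $n^re^{-o(\sqrt{\log n})}$ for a single pair with $r<s\leq 3r/2$ would give the corresponding bound for triangles.
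\end{abstract}

\section{Introduction}

How many triangles can a graph on $n$ vertices have if no two of them share an edge? This is one of the standard forms of the $(6,3)$-problem. Ruzsa and Szemerédi \cite{RS} proved that the answer is $o(n^2)$, and they used Behrend's progression-free sets \cite{Behrend} to show that it is at least $n^2e^{-O(\sqrt{\log n})}$. The implied constant in the lower bound has since been reduced by Linial and Shraibman \cite{LS}, Green \cite{Green} and Hunter \cite{Hunter}, but the power of the logarithm has stayed the same.

Gowers and Janzer \cite{GJ} extended the problem to larger cliques. For $2\leq r<s$, write $\RS_{r,s}(n)$ for the maximum number of copies of $K_s$ in an $n$-vertex graph in which each $K_r$ extends to at most one $K_s$. Such a graph has $O(n^r)$ copies of $K_s$, of which $O(n^{r-2})$ pass through any given edge. So Fox's bound for the graph removal lemma \cite{Fox} gives $\RS_{r,s}(n)\leq n^re^{-\Omega(\log_*n)}$. In the other direction, Gowers and Janzer used random points on a high-dimensional sphere to prove that
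\begin{equation}\label{eq_GJ}
\RS_{r,s}(n)\geq n^re^{-O(\sqrt{\log n})}.
\end{equation}
Their graphs have recently been applied to Turán problems \cite{YG,ZY} and to quantum query complexity \cite{GZ}. As far as we know, no bound of a better shape than \eqref{eq_GJ} has appeared in the literature. Since the algebraic and the geometric constructions lose a factor of the same form, one is led to the following question.

\begin{question}\label{question_main}
For which pairs $(r,s)$ can the factor $e^{-O(\sqrt{\log n})}$ in \eqref{eq_GJ} be replaced by $e^{-o(\sqrt{\log n})}$?
\end{question}

Our main result shows that much more is true as soon as $s>3r/2$.

\begin{theorem}\label{theorem_main}
Let $r\geq 2$ and $s>3r/2$ be fixed integers. For every sufficiently large $n$ there is an $n$-vertex graph with at least
\[n^re^{-O((\log\log n)^2)}\]
copies of $K_s$ in which each $K_r$ extends to at most one $K_s$.
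\end{theorem}

For instance, when $r=3$ this covers every $s$ other than $4$, and it also covers the pairs $(4,7)$, $(5,8)$ and $(6,10)$. We do not improve \eqref{eq_GJ} when $s\leq 3r/2$. However, the following simple observation shows that doing so for any one of these pairs is at least as hard as doing so for triangles.

\begin{proposition}\label{proposition_reduction}
Let $2\leq r<s\leq 3r/2$ and put $k=s-r$. Then for every $n$,
\[\frac{\RS_{2,3}(3n^k)}{n^{2k}}\geq \frac{s!}{s^s}\cdot\frac{\RS_{r,s}(n)}{n^r}.\]
In particular, if $\RS_{r,s}(n)\geq n^re^{-o(\sqrt{\log n})}$, then $\RS_{2,3}(n)\geq n^2e^{-o(\sqrt{\log n})}$.
\end{proposition}

Thus, if Behrend's construction gives the right shape of bound in the $(6,3)$-problem, then the answer to Question \ref{question_main} is exactly the set of pairs with $s>3r/2$.

In Section \ref{sec_idea} we explain the construction informally and prove three short lemmas. Theorem \ref{theorem_main} is proved in Sections \ref{sec_blocks} and \ref{sec_main}, and Proposition \ref{proposition_reduction} in Section \ref{sec_remaining}. Throughout, implied constants may depend on $r$ and $s$. We write $[m]=\{1,\dots,m\}$ and $\ZZ_q=\ZZ/q\ZZ$.

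\section{An outline of the construction, and preliminary lemmas}\label{sec_idea}

Our graph will be $s$-partite, with each class a copy of a finite set $V$, so a potential $K_s$ is a tuple $x=(x_1,\dots,x_s)\in V^s$. Let $F$ be a function from $V^s$ to an abelian group. We call $F$ a \emph{vertex sum} if it can be written as $\sum_iF_i(x_i)$, and an \emph{edge sum} if it can be written as $\sum_{i<j}F_{ij}(x_i,x_j)$. Any sum of functions that each depend on at most two coordinates is an edge sum. In particular, vertex sums are edge sums, and so are products of two vertex sums with values in a ring. Edge sums are useful because a graph can force them to take a prescribed value on all of its copies of $K_s$.

Suppose that the $x_i$ are vectors in $\{0,\dots,M-1\}^d$ and that we want to force the congruence $\sum_ix_i\equiv 0\pmod M$. This says that $\sum_ix_i=M\kappa$ for some vector $\kappa$ of \emph{carries}. If $\kappa$ is fixed, then the $d$ equations can be replaced by the vanishing of the single edge sum $\Vert\sum_ix_i-M\kappa\Vert_2^2$. This is essentially Behrend's idea; the part played by the carries is explicit in the work of Linial and Shraibman \cite{LS}. Fixing $\kappa$ costs a factor exponential in $d$, fixing the edge sum costs a power of $dM$, and with $n\approx M^d$ the best compromise is $e^{-O(\sqrt{\log n})}$.

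We shall leave the carries free and record them in additional coordinates of the vertices. To do so we use Shamir's secret sharing scheme \cite{Shamir}, which ensures that the new coordinates place no restriction on any $r$ of the vertices. Since the carries can be recovered linearly from their shares, the sum of squares above can still be computed by an edge sum, at least in a modular sense. Of course, we must now verify that the new coordinates really do encode small integers, and this requires new congruences, which have carries of their own. The main point is that there need only be half as many of these. Indeed, if $Q$ is a product of $T$ distinct primes, then the single congruence $Z^2\equiv Z\pmod Q$ says that $Z$ encodes $T$ bits, one modulo each prime, and $T$ can be as large a constant as we like. So we can take $M$ to be a power of $d$ and repeat the process $O(\log d)$ times, losing a power of $d$ each time. With $d\leq\lceil\log n\rceil$, the total loss is $e^{O((\log\log n)^2)}$.

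Handling the quadratic congruence by a sum of squares requires us to express a product of three shared numbers as an edge sum. This is where the condition $s>3r/2$ comes from.\medskip

We turn to the details, starting with the passage from edge sums to graphs.

\begin{lemma}\label{lemma_graph}
Let $\mathcal H\subseteq V^s$, and suppose that distinct elements of $\mathcal H$ agree in fewer than $r$ coordinates. Let $\Gamma$ be a finite abelian group and let $F:V^s\to\Gamma$ be an edge sum such that $x\in\mathcal H$ whenever $F(x)=F(y)$ for some $y\in\mathcal H$. Then
\[\RS_{r,s}(s|V|)\geq|\mathcal H|\,|\Gamma|^{-\binom s2}.\]
\end{lemma}

\begin{proof}
We may assume that $\mathcal H$ is non-empty. Write $F(x)=\sum_{i<j}F_{ij}(x_i,x_j)$. By the pigeonhole principle, there are $\gamma_{ij}\in\Gamma$ such that at least $|\mathcal H||\Gamma|^{-\binom s2}$ elements $y\in\mathcal H$ satisfy $F_{ij}(y_i,y_j)=\gamma_{ij}$ for all $i<j$. Take $s$ disjoint copies of $V$, and for $i<j$ join $u$ in the $i$th copy to $w$ in the $j$th copy if $F_{ij}(u,w)=\gamma_{ij}$. Each of the tuples $y$ above spans a $K_s$. Any tuple $x$ that spans a $K_s$ has $F(x)=\sum_{i<j}\gamma_{ij}=F(y)$ for such a $y$, so it belongs to $\mathcal H$. Hence two copies of $K_s$ with $r$ common vertices coincide.
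\end{proof}

Next we recall Shamir's scheme. Let $q$ be a product of one or more distinct primes greater than $s$. A \emph{sharing} modulo $q$ is a vector $(f(1),\dots,f(s))\in\ZZ_q^s$, where $f$ is a polynomial over $\ZZ_q$ of degree at most $r$. Its \emph{value} is $f(0)$. We shall use the following linear forms in $a=(a_1,\dots,a_s)$, which have integer coefficients:
\[\sigma(a)=\sum_{i=1}^{r+1}(-1)^{i-1}\binom{r+1}{i}a_i,\qquad
\pi_l(a)=\sum_{i=0}^{r+1}(-1)^i\binom{r+1}{i}a_{l+i}\quad(1\leq l\leq s-r-1).\]

\begin{lemma}\label{lemma_sharing}
A vector $a\in\ZZ_q^s$ is a sharing if and only if $\pi_l(a)=0$ for all $l$, and in that case its value is $\sigma(a)$. Furthermore, if the value and any $r$ of the coordinates are prescribed arbitrarily, then exactly one sharing has that value and those coordinates.
\end{lemma}

\begin{proof}
The non-zero differences between elements of $\{0,\dots,s\}$ are units in $\ZZ_q$. So by Lagrange interpolation there is exactly one polynomial of degree at most $r$ with given values at $r+1$ of these points, which proves the second statement. The $(r+1)$st finite difference of such a polynomial vanishes, so a sharing $a$ has $\pi_l(a)=0$ for all $l$ and has value $\sigma(a)$. Conversely, the equations $\pi_l(a)=0$ determine $a$ from $a_1,\dots,a_{r+1}$, so any solution equals the sharing with the same first $r+1$ coordinates.
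\end{proof}

Multiplying sharings coordinate by coordinate is a standard technique, going back to Ben-Or, Goldwasser and Wigderson \cite{BGW}. The next lemma also uses derivatives, an idea that we borrow from the work of Woodruff and Yekhanin \cite{WY} on private information retrieval (see also \cite{ILM}).

\begin{lemma}\label{lemma_cubic}
Suppose that $s>3r/2$ and that $q>s$ is prime. Then there is a trilinear form $\tau$ on $\ZZ_q^s$, involving only monomials $a_ib_jc_k$ with $|\{i,j,k\}|\leq 2$, such that
\[\tau(a,b,c)=\sigma(a)\sigma(b)\sigma(c)\]
whenever $a,b,c$ are sharings modulo $q$.
\end{lemma}

\begin{proof}
A polynomial $p$ of degree less than $2s$ with $p(i)=p'(i)=0$ for all $i\in[s]$ is zero. Hence there are $\mu_i,\nu_i\in\ZZ_q$ such that every $p$ of degree less than $2s$ satisfies
\[p(0)=\sum_{i=1}^s\big(\mu_ip(i)+\nu_ip'(i)\big).\]
Also, since $s>r$, there are linear forms $\partial_i$ such that $f'(i)=\partial_i(f(1),\dots,f(s))$ for every $f$ of degree at most $r$. Put
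\[\tau(a,b,c)=\sum_{i=1}^s\Big(\mu_ia_ib_ic_i+\nu_i\big(\partial_i(a)b_ic_i+a_i\partial_i(b)c_i+a_ib_i\partial_i(c)\big)\Big).\]
Every monomial has a repeated index. If $a,b,c$ come from polynomials $f,g,h$ of degree at most $r$, then $p=fgh$ has degree at most $3r<2s$, and the product rule gives $\tau(a,b,c)=p(0)=\sigma(a)\sigma(b)\sigma(c)$.
\end{proof}

\section{Blocks and their messages}\label{sec_blocks}

In this section and the next, $r\geq 2$ and $s>3r/2$ are fixed. Put
\[g=s^2+s^4+s(s-r),\qquad C=(g+s)(s-r),\qquad T=2C.\]
We shall define an object that stores $T$ small integers, and whose verification needs only $C$ carries. The precise value of $C$ does not matter, provided that it is determined before $T$ is chosen.

Let $D$ be an integer that is sufficiently large in terms of $r$ and $s$. Choose distinct primes $p_1,\dots,p_T$ and a further prime $M$ such that
\[D^6\leq p_k\leq 2D^6,\qquad Q^7\leq M\leq 2Q^7,\qquad\text{where }Q=p_1\cdots p_T.\]
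These exist by the prime number theorem, and $M=D^{O(1)}$. For $\xi\in\ZZ_M$, we write $\Vert\xi\Vert$ for the least absolute value of an integer representing $\xi$.

Let $z$ be an $s\times s$ matrix whose entries are integers in $\{0,\dots,Q-1\}$. Denote its rows by $z^{(1)},\dots,z^{(s)}$ and its entries by $z_\alpha$, where $\alpha\in[s]^2$. Let $\mathcal P$ be the collection of the $s(s-r)$ polynomials
\[\pi_l(z^{(j)})\quad\text{and}\quad\sigma(z^{(j)})^2-\sigma(z^{(j)})\qquad(j\in[s],\ 1\leq l\leq s-r-1).\]
For each $P\in\mathcal P$, fix an expansion
\[P(z)=\sum_\alpha\lambda_{P,\alpha}z_\alpha+\sum_{\alpha,\beta}\lambda_{P,\alpha,\beta}z_\alpha z_\beta\]
with integer coefficients that depend on $r$ and $s$ only. Note that $|P(z)|=O(Q^2)$, so $|P(z)|\leq Q^3$.

We say that $z$ is \emph{good} if $Q$ divides $P(z)$ for all $P\in\mathcal P$. By Lemma \ref{lemma_sharing}, this happens exactly when each row is a sharing modulo $Q$ whose value is $0$ or $1$ modulo each $p_k$. Define the integer
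\[W(z)=\sum_{j=1}^s2^{j-1}\sigma(z^{(j)}).\]
If $z$ is good, then for each $k\in[T]$ there is a unique $\kappa_k\in\{0,\dots,2^s-1\}$ with
\begin{equation}\label{eq_message}
W(z)\equiv\kappa_k\pmod{p_k},
\end{equation}
and the binary digits of $\kappa_k$ are the values of the rows modulo $p_k$. We call $(\kappa_1,\dots,\kappa_T)$ the \emph{message} of $z$.\medskip

A \emph{block} is an array with $s$ columns that consists of a matrix $z$ as above, not necessarily good, and $g$ further rows
\[a^\alpha\quad(\alpha\in[s]^2),\qquad b^{\alpha,\beta}\quad(\alpha,\beta\in[s]^2),\qquad c^P\quad(P\in\mathcal P),\]
each of which is an arbitrary element of $\ZZ_M^s$. Let $X$ be the set of possible columns. Then the set of blocks is $X^s$, and
\[|X|=Q^sM^g=D^{O(1)}.\]
A block is \emph{valid} if $z$ is good and the rows $a^\alpha$, $b^{\alpha,\beta}$ and $c^P$ are sharings modulo $M$ with values $z_\alpha$, $z_\alpha z_\beta$ and $P(z)/Q$, respectively. For a block $x$ with matrix $z$ we write $W(x)=W(z)$; this is an integer-valued vertex sum on $X^s$. If $x$ is valid, then its message $(\kappa_1(x),\dots,\kappa_T(x))$ is the message of $z$.

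\begin{lemma}\label{lemma_extension}
Given any $r$ of the columns and any element of $\{0,\dots,2^s-1\}^T$, there is exactly one valid block with those columns and that message.
\end{lemma}

\begin{proof}
By binary expansion and the Chinese remainder theorem, prescribing the message is the same as prescribing for each row of $z$ a value in $\ZZ_Q$ that is $0$ or $1$ modulo each $p_k$. So by Lemma \ref{lemma_sharing} with $q=Q$, exactly one good matrix $z$ has the given message and agrees with the given columns. This matrix prescribes the values of the remaining rows, and by Lemma \ref{lemma_sharing} with $q=M$, each of those rows has exactly one completion.
\end{proof}

We now describe how validity will be verified. The following functions from $X^s$ to $\ZZ_M$ will be called \emph{checks}:
\begin{enumerate}
\item[(C1)] $\pi_l(a^\alpha)$, $\pi_l(b^{\alpha,\beta})$ and $\pi_l(c^P)$, for all $l,\alpha,\beta,P$;
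\item[(C2)] $\sigma(a^\alpha)-z_\alpha$, for all $\alpha$;
\item[(C3)] $\sum_\alpha\lambda_{P,\alpha}z_\alpha+\sum_{\alpha,\beta}\lambda_{P,\alpha,\beta}\,\sigma(b^{\alpha,\beta})-Q\sigma(c^P)$, for all $P$;
\item[(C4)] $\sigma(b^{\alpha,\beta})$ and $\sigma(c^P)$, for all $\alpha,\beta,P$.
\end{enumerate}
There are $g(s-r-1)$ checks of type (C1), $s(s-r)$ of type (C3), and $g$ of the other two types together, making $C$ in all. Each check is linear in the entries of the block, so it is a vertex sum. We call a block $x$ \emph{small} if $\Vert\phi(x)\Vert\leq Q^3$ for every check $\phi$.

Let $\tau$ be given by Lemma \ref{lemma_cubic} with $q=M$, and define $E_1,E_2:X^s\to\ZZ_M$ by
\begin{align*}
E_1(x)&=\sum_{\phi\text{ of type (C1), (C2) or (C3)}}\phi(x)^2,\\
E_2(x)&=\sum_{\alpha,\beta}\Big(\sigma(b^{\alpha,\beta})^2-2\tau(a^\alpha,a^\beta,b^{\alpha,\beta})+z_\alpha^2z_\beta^2\Big).
\end{align*}
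When these expressions are expanded, each monomial involves at most two columns of the block. So $E_1$ and $E_2$ are edge sums. The next lemma shows that once a large collection of blocks is known to be small, two edge sums are enough to certify that all of them are valid.

\begin{lemma}\label{lemma_valid}
\begin{enumerate}
\item[\textup{(i)}] If $x$ is a valid block, then $E_1(x)=E_2(x)=0$ and $\Vert\phi(x)\Vert\leq Q^2$ for every check $\phi$.
\item[\textup{(ii)}] Let $(x^{(v)})_{v\in\Lambda}$ be a family of at most $D$ small blocks with $\sum_vE_1(x^{(v)})=\sum_vE_2(x^{(v)})=0$. Then every $x^{(v)}$ is valid.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that the checks of types (C1) and (C2) vanish on a block $x$. Then all the rows $a^\alpha$, $b^{\alpha,\beta}$, $c^P$ are sharings and $a^\alpha$ has value $z_\alpha$, so Lemma \ref{lemma_cubic} gives
\begin{equation}\label{eq_E2}
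E_2(x)=\sum_{\alpha,\beta}\big(\sigma(b^{\alpha,\beta})-z_\alpha z_\beta\big)^2.
\end{equation}

On a valid block the checks of types (C1)--(C3) vanish, and so does the right-hand side of \eqref{eq_E2}. The checks of type (C4) are represented by the integers $z_\alpha z_\beta$ and $P(z)/Q$, which have absolute value at most $Q^2$. This proves (i).

For (ii), note that $\sum_vE_1(x^{(v)})$ is represented by a sum of at most $CD$ squares $\Vert\phi(x^{(v)})\Vert^2$. This sum is at most $CDQ^6<M$ and is divisible by $M$, so it is zero. Thus the checks of types (C1)--(C3) vanish on every block of the family, and \eqref{eq_E2} applies.

In each block, let $y_{\alpha,\beta}$ and $h_P$ be the integers of absolute value at most $Q^3$ that represent $\sigma(b^{\alpha,\beta})$ and $\sigma(c^P)$. The sum of $(y_{\alpha,\beta}-z_\alpha z_\beta)^2$ over all $\alpha,\beta$ and all the blocks is at most $4s^4DQ^6<M$, and by \eqref{eq_E2} it is divisible by $M$. So $y_{\alpha,\beta}=z_\alpha z_\beta$ in every block. The vanishing of (C3) now says that $P(z)\equiv Qh_P\pmod M$. Both sides have absolute value at most $Q^4<M/2$, so $P(z)=Qh_P$. Hence $z$ is good and $c^P$ has value $P(z)/Q$, as required.
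\end{proof}

\section{The generalized Ruzsa--Szemerédi problem for $s>3r/2$}\label{sec_main}

We shall arrange blocks in a binary tree, in such a way that the message of each block lists the carries of its two children.

Enumerate the checks as $\phi_1,\dots,\phi_C$. Since they are vertex sums, we can fix functions $\phi_{k,i}:X\to\{0,\dots,M-1\}$ such that $\phi_k(x)\equiv\sum_i\phi_{k,i}(x_i)\pmod M$ for every block $x$. Observe that
\begin{equation}\label{eq_distance}
\text{the distance from }\ \frac1M\sum_{i=1}^s\phi_{k,i}(x_i)\ \text{ to the nearest integer is }\ \frac{\Vert\phi_k(x)\Vert}{M}.
\end{equation}

Let $1\leq m\leq D$ and put $V=X^m$. We identify $x=(x_1,\dots,x_s)\in V^s$ with a sequence of blocks $x^{(1)},\dots,x^{(m)}$, where $x_i$ consists of the $i$th columns $x_i^{(1)},\dots,x_i^{(m)}$ of these blocks. The \emph{children} of $v\in[m]$ are those of $2v$ and $2v+1$ that lie in $[m]$. For $v\in[m]$, $k\in[C]$ and $i\in[s]$, put
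\[u_{v,k,i}(x_i)=\frac1M\phi_{k,i}\big(x_i^{(2v)}\big),\qquad u_{v,C+k,i}(x_i)=\frac1M\phi_{k,i}\big(x_i^{(2v+1)}\big),\]
where we take the function to be identically zero if the child in question does not exist. For $v\in[m]$ and $k\in[T]$, let
\[U_{v,k}(x)=\sum_{i=1}^su_{v,k,i}(x_i)\in[0,s).\]
As $M$ is odd, there is a unique integer nearest to $U_{v,k}(x)$. It lies in $\{0,\dots,s\}$, and hence in $\{0,\dots,2^s-1\}$.

Define $\mathcal H$ to be the set of all $x\in V^s$ such that for every $v\in[m]$ the following hold.
\begin{enumerate}
\item[(H1)] The block $x^{(v)}$ is valid.
\item[(H2)] For each $k\in[T]$, the integer nearest to $U_{v,k}(x)$ is $\kappa_k(x^{(v)})$.
\end{enumerate}

\begin{lemma}\label{lemma_design}
If any $r$ of the coordinates $x_1,\dots,x_s\in V$ are prescribed arbitrarily, then exactly one element of $\mathcal H$ has those coordinates. In particular, $|\mathcal H|=|V|^r$.
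\end{lemma}

\begin{proof}
We are given $r$ columns of each block. Complete the blocks in the order $v=m,m-1,\dots,1$. When we reach $v$, the blocks of its children are already known, so (H2) prescribes the message of $x^{(v)}$. By Lemma \ref{lemma_extension}, exactly one choice of $x^{(v)}$ is possible.
\end{proof}

It remains to recognize $\mathcal H$ using a small number of edge sums, which we do one level of the tree at a time. Let $L=\lfloor\log_2m\rfloor$, and for $0\leq\ell\leq L$ let
\[\Lambda_\ell=\{v\in[m]:2^\ell\leq v<2^{\ell+1}\}.\]
Let $R$ be the largest integer with $D^RQ^2\leq M$, so that $1\leq R=O(1)$. For $0\leq\ell\leq L$ and $t\in[R]$, define
\[A_{\ell,t}(x)=\sum_{v\in\Lambda_\ell}\sum_{k=1}^T\frac1{p_k}\bigg(\sum_{i=1}^s\big\lfloor D^tu_{v,k,i}(x_i)\big\rfloor-D^tW(x^{(v)})\bigg)^2\pmod 1.\]
Each expression in large brackets is an integer-valued vertex sum on $V^s$. So $A_{\ell,t}$ is an edge sum with values in the group $Q^{-1}\ZZ/\ZZ$, which has order $Q$.

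A sum of squares that is known only modulo $1$ is of little use unless we already know that it is less than $1$. This is the reason for the parameter $t$: each value of $t$ provides the estimate that is needed for the next one.

\begin{lemma}\label{lemma_carries}
Let $y\in\mathcal H$, $x\in V^s$ and $0\leq\ell\leq L$. Suppose that $x^{(v)}$ is valid for all $v\in\Lambda_\ell$, and that $A_{\ell,t}(x)=A_{\ell,t}(y)$ for all $t\in[R]$. Then
\[\big|U_{v,k}(x)-\kappa_k(x^{(v)})\big|\leq Q^3/M\qquad\text{for all }v\in\Lambda_\ell\text{ and }k\in[T].\]
\end{lemma}

\begin{proof}
For $w\in\{x,y\}$, $v\in\Lambda_\ell$, $k\in[T]$ and $t\in[R]$, write
\[\delta_{v,k}(w)=U_{v,k}(w)-\kappa_k(w^{(v)}),\qquad
e_{v,k,t}(w)=\sum_{i=1}^s\big\lfloor D^tu_{v,k,i}(w_i)\big\rfloor-D^t\kappa_k(w^{(v)}).\]
Then $e_{v,k,t}(w)$ is an integer, and
\begin{equation}\label{eq_rounding}
|e_{v,k,t}(w)-D^t\delta_{v,k}(w)|\leq s.
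\end{equation}
By \eqref{eq_message}, this integer is congruent modulo $p_k$ to the corresponding bracket in the definition of $A_{\ell,t}(w)$. Therefore the non-negative real number
\[S_t(w)=\sum_{v\in\Lambda_\ell}\sum_{k=1}^T\frac{e_{v,k,t}(w)^2}{p_k}\]
is congruent to $A_{\ell,t}(w)$ modulo $1$. In particular, $S_t(x)-S_t(y)$ is an integer.

Since $y\in\mathcal H$, it follows from \eqref{eq_distance} and Lemma \ref{lemma_valid}(i) that $|\delta_{v,k}(y)|\leq Q^2/M\leq D^{-R}$. (If the relevant child does not exist, then $\delta_{v,k}(y)=0$.) So $|e_{v,k,t}(y)|\leq s+1$ by \eqref{eq_rounding}. As $S_t$ has at most $TD$ terms and $p_k\geq D^6$, we obtain
\begin{equation}\label{eq_honest}
S_t(y)\leq T(s+1)^2D^{-5}<1.
\end{equation}

We now show by induction on $t=0,1,\dots,R$ that
\begin{equation}\label{eq_induction}
|\delta_{v,k}(x)|\leq D^{1-t}\qquad\text{for all }v\in\Lambda_\ell\text{ and }k\in[T].
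\end{equation}
For $t=0$ this holds because $|\delta_{v,k}(x)|\leq 2^s\leq D$. Let $t\geq 1$ and assume it for $t-1$. Then \eqref{eq_rounding} gives $|e_{v,k,t}(x)|\leq D^2+s\leq 2D^2$, so
\[S_t(x)\leq TD\cdot 4D^4\cdot D^{-6}=4T/D<1.\]
Thus $S_t(x)$ and $S_t(y)$ lie in $[0,1)$ and differ by an integer, so they are equal. By \eqref{eq_honest},
\[e_{v,k,t}(x)^2\leq p_kS_t(y)\leq 2T(s+1)^2D.\]
Using \eqref{eq_rounding} again, we get $D^t|\delta_{v,k}(x)|\leq s+(s+1)\sqrt{2TD}\leq D$, which proves \eqref{eq_induction}.

Finally, the maximality of $R$ gives $D^{1-R}<D^2Q^2/M\leq Q^3/M$, so the case $t=R$ implies the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem_main}]
Let $n$ be large and take $D=\lceil\log n\rceil$. Let $m$ be the largest integer such that $s|X|^m\leq n$. Since $3\leq|X|=D^{O(1)}$, we have $1\leq m\leq D$, and $V=X^m$ satisfies
\begin{equation}\label{eq_size}
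nD^{-O(1)}\leq|V|\leq n/s.
\end{equation}
Consider the following edge sums on $V^s$:
\begin{enumerate}
\item[(a)] $\phi_k(x^{(1)})$, for $k\in[C]$;
\item[(b)] $\sum_{v\in\Lambda_\ell}E_1(x^{(v)})$ and $\sum_{v\in\Lambda_\ell}E_2(x^{(v)})$, for $0\leq\ell\leq L$;
\item[(c)] $A_{\ell,t}(x)$, for $0\leq\ell\leq L$ and $t\in[R]$.
\end{enumerate}
Each takes values in a group of order at most $M$. Together they form a single edge sum $F:V^s\to\Gamma$, where $\Gamma$ is the product of these groups and
\begin{equation}\label{eq_group}
|\Gamma|\leq M^{C+(R+2)(L+1)}=e^{O((\log D)^2)}.
\end{equation}

\noindent\textbf{Claim.} If $x\in V^s$, $y\in\mathcal H$ and $F(x)=F(y)$, then $x\in\mathcal H$.\smallskip

\noindent\textbf{Proof.} The edge sums (a) and Lemma \ref{lemma_valid}(i) show that $x^{(1)}$, the only block at level $0$, is small. Suppose inductively that $x^{(v)}$ is small for every $v\in\Lambda_\ell$. The edge sums (b) vanish at $y$ by Lemma \ref{lemma_valid}(i), so they vanish at $x$. By Lemma \ref{lemma_valid}(ii), condition (H1) holds for every $v\in\Lambda_\ell$. The edge sums (c) now allow us to apply Lemma \ref{lemma_carries}, which gives
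\[\big|U_{v,k}(x)-\kappa_k(x^{(v)})\big|\leq Q^3/M<1/2\]
for all $v\in\Lambda_\ell$ and $k\in[T]$. This has two consequences. First, (H2) holds for every $v\in\Lambda_\ell$. Secondly, by \eqref{eq_distance}, the block of each child of each $v\in\Lambda_\ell$ is small. These children make up the next level, so the induction continues, and (H1) and (H2) hold for all $v\in[m]$. This proves the claim.\medskip

By Lemma \ref{lemma_design} and the claim, $\mathcal H$ and $F$ satisfy the hypotheses of Lemma \ref{lemma_graph}. Adding isolated vertices if necessary, and using \eqref{eq_size} and \eqref{eq_group}, we conclude that
\[\RS_{r,s}(n)\geq|V|^r|\Gamma|^{-\binom s2}\geq n^re^{-O((\log D)^2)}=n^re^{-O((\log\log n)^2)}.\qedhere\]
\end{proof}

\section{The remaining pairs}\label{sec_remaining}

The hypothesis $s>3r/2$ entered the proof only through Lemma \ref{lemma_cubic}, and that lemma is false without it. Indeed, if $s\leq 3r/2$, then $[s]$ contains three disjoint sets of size $s-r$. By Lemma \ref{lemma_sharing}, each of them supports a sharing with value $1$, and every monomial with a repeated index vanishes on this triple of sharings. The same three sets give the reduction to triangles.

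\begin{proof}[Proof of Proposition \ref{proposition_reduction}]
Put $t=3r-2s\geq 0$, so that $r=2k+t$ and $s=3k+t$. Let $G$ be an extremal graph for $\RS_{r,s}(n)$. By considering a random partition, we can split its vertices into classes $V_1,\dots,V_s$ so that at least $s!s^{-s}\RS_{r,s}(n)$ copies of $K_s$ are \emph{transversal}, meaning that they meet every class. By the pigeonhole principle, at least a proportion $n^{-t}$ of these copies meet the last $t$ classes in the same set $Z$.

Form a tripartite graph $G'$ with vertex classes
\[V_1\times\dots\times V_k,\qquad V_{k+1}\times\dots\times V_{2k},\qquad V_{2k+1}\times\dots\times V_{3k},\]
in which two tuples from different classes are adjacent if their entries, together with $Z$, span a $K_r$ in $G$. The triangles of $G'$ correspond bijectively to the transversal copies of $K_s$ that contain $Z$. Two triangles with a common edge would give two copies of $K_s$ with a common $K_r$, so each edge of $G'$ lies in at most one triangle. Since $G'$ has at most $3n^k$ vertices,
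\[\RS_{2,3}(3n^k)\geq s!s^{-s}\,n^{2k-r}\,\RS_{r,s}(n).\]
The last assertion of the proposition follows because $\RS_{2,3}$ is non-decreasing and consecutive values of $3n^k$ have bounded ratio.
\end{proof}

Two problems are left open. The first is Question \ref{question_main} for $s\leq 3r/2$. The second is the true size of $\RS_{r,s}(n)/n^r$ when $s>3r/2$, since we have not proved an upper bound that matches Theorem \ref{theorem_main}. In particular, it would be interesting to know whether $\RS_{3,5}(n)\geq n^3/(\log n)^{O(1)}$.

\end{document}
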